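\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Efficient Reallocation under Restricted Additive Utilities:\\ A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether agents who hold indivisible objects can trade to their mutual benefit is hard to decide when their utilities are additive. The question has been settled for some restrictions on the values that agents may use. We settle it for all of them. In the first part of the paper, each agent draws her values from a member of a fixed family of sets of rational numbers, which may have any signs. Testing Pareto optimality takes polynomial time if the family satisfies two explicit conditions, and is coNP-complete otherwise. In particular, every set of three non-negative values is hard, and personal value pairs $\{1,r\}$ are hard precisely when two of the numbers $r$ lie strictly between the same two consecutive integers. In the second part we bound the number of objects per agent. For every bound and every finite set of non-negative values containing zero, either trading cycles characterize Pareto optimality or the problem is coNP-complete, and we determine which.
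\end{abstract}

\maketitle

\section{Introduction}

Agents who already own objects can be expected to agree to a reallocation only if none of them loses by it. The first question about an assignment is therefore whether it is Pareto optimal. If it is not, we would like to replace it by a Pareto optimal assignment that every agent finds at least as good. Both tasks are intractable for general additive utilities~\cite{Keijzer}.

Agents are often asked to grade objects on a short scale, and this can make the tasks easier. Aziz, Bir\'o, Lang, Lesca and Monnot~\cite{Aziz} gave a polynomial-time algorithm for two common non-negative values, and proved coNP-completeness for three. Their three values depend on the size of the instance, so their theorem does not decide the complexity of any given scale, such as $\{1,2,3\}$.

We decide it for every scale. Different agents may use different scales, and values may be negative. Formally, we fix a family $\F$ of sets of rational numbers and require the values of each agent to lie in one member of $\F$.

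\paragraph{Contributions}
Our main result (Theorem~\ref{th:main}) is that there are exactly two sources of hardness:
\begin{itemize}
\item a member of $\F$ contains values $a<b<c$ with $bc\neq0$ and $|b|\neq|c|$;
\item two distinct numbers of the form $h/l$, where $l<h$ belong to a common member of $\F$, lie strictly between the same two consecutive integers.
\end{itemize}
Either one makes testing Pareto optimality coNP-complete. If neither is present, we characterize Pareto optimality by paths in a directed graph, and compute an individually rational and Pareto optimal assignment in polynomial time.

The boundary has some unexpected features. Every set of three non-negative values is hard, but the four values $\{-5,-1,0,1\}$ are easy. A mixture of the scales $\{1,2\}$ and $\{1,3\}$ is easy, but a mixture of $\{-2,-1\}$ and $\{-3,-1\}$ is hard.

We then allow each agent to own at most $k$ objects, and obtain a second dichotomy for all $k$ and all finite non-negative value sets containing zero (Theorem~\ref{th:small}). For the values $\{0,b,c\}$ with $0<b<c$, hardness starts exactly at $k=\lceil c/(c-b)\rceil$. Hence the two hardness results of~\cite{Aziz}, for two objects per agent and for three values, hold simultaneously, with the values $\{0,1,2\}$.

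\paragraph{Related Work}
Bu and Tao~\cite{BuTao} proved coNP-completeness for values in an initial segment of the non-negative integers, down to $\{0,1,2\}$. Jin and Tao~\cite{JinTao} studied personal pairs $\{1,r_i\}$. They gave a polynomial-time algorithm when all $r_i$ are integers, and proved coNP-completeness for two ratios whose difference shrinks as the instance grows. Ebadian, Peters and Shah~\cite{EPS} showed that Pareto optimality coincides with its fractional version when all agents use the same two values, both positive or both negative. These are the closest results that we know of, and the complexity bounds just mentioned are special cases of Theorem~\ref{th:main}. Classifications by value sets for Nash and egalitarian welfare appear in~\cite{FVZ,Vu}.

We borrow several ideas. Forcing all-or-nothing trades by divisibility goes back to the reduction of Jin and Tao. Our improving paths generalize their exchange cycles and the flow algorithm of~\cite{Aziz}. The graph $G(p)$ of Section~\ref{sec:small}, the cancelling of cycles in it, and the two transformations of Section~\ref{sec:cons} come from~\cite{Aziz}.

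\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $O$ of $m$ objects. An \emph{assignment} $p$ gives every object to exactly one agent, and $p(i)$ is the bundle of agent $i$. Agent $i$ has a rational value $u_i(o)$ for each object, and her utility for a bundle is the sum of its values. An assignment $q$ is \emph{individually rational} for $p$ if $u_i(q(i))\geq u_i(p(i))$ for all $i$. It \emph{Pareto dominates} $p$ if, moreover, one inequality is strict. An assignment that is not Pareto dominated is \emph{Pareto optimal}. These notions are unaffected if some $u_i$ is multiplied by a positive constant.

Testing Pareto optimality is in coNP. It reduces to computing an individually rational and Pareto optimal assignment, by comparing the utilities in the input and the output~\cite[Lemma~1]{Aziz}. Our hardness results therefore also make this computation NP-hard.

An object is a \emph{good} if some agent values it positively, a \emph{chore} if all agents value it negatively, and \emph{neutral} otherwise. An assignment is \emph{non-wasteful} if the holder of each good values it positively and the holder of each neutral object values it at zero. An object violating this condition can be moved to obtain a Pareto improvement. Thus wasteful assignments are not Pareto optimal, and every dominated assignment is dominated by a non-wasteful one. Neutral objects can be ignored when non-wasteful assignments are compared.

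Let $\F$ be a family of sets of rationals. In an \emph{$\F$-instance}, each agent's values lie in a member of $\F$. A \emph{ratio} of $\F$ is a number $h/l$, where $l<h$ lie in a common member and $l\neq0$. Two distinct numbers are \emph{close} if both lie in an open interval $(z,z+1)$ with $z\in\mathbb Z$. We call $\F$ \emph{tame} if
\begin{itemize}
\item[(T1)] no member contains values $a<b<c$ with $bc\neq0$ and $|b|\neq|c|$, and
\item[(T2)] no two ratios are close.
\end{itemize}

\begin{example}
The family $\{\{2,3\},\{1,2\},\{2,5\}\}$ has ratios $3/2$, $2$ and $5/2$, and is tame. Adding $\{3,4\}$ violates (T2). The family $\{\{-2,-1\},\{-3,-1\}\}$ also violates (T2), since its ratios are $1/2$ and $1/3$. The set $\{-5,-1,0,1\}$ forms a tame family, while $\{-5,-1,2\}$ violates (T1).
\end{example}

\section{Restricted utility values}

\subsection{Testing Pareto optimality: hard cases}

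We reduce from the NP-complete problem \textsc{3-dimensional matching}~\cite{Karp}. Its input consists of sets $B$ and $C$ of size $r$ and a set of triples $T\subseteq\{1,\dots,r\}\times B\times C$. We take the three coordinate sets to be disjoint. The question is whether $T$ contains a \emph{perfect matching}, that is, $r$ pairwise disjoint triples.

We first turn $T$ into a network whose nodes own and request \emph{tokens}. There are two gates for each triple, a further gate called the root, and a relay for each element.
\[
\begin{array}{l|l|l}
\text{node}&\text{owns}&\text{requests}\\\hline
\text{root gate}&\tau_0&\tau_r\\
\text{gate }g_e,\ e=(i,\beta,\gamma)\in T&f_e,\ \bar f_e&\tau_{i-1},\ \tau_\beta\\
\text{gate }g'_e,\ e=(i,\beta,\gamma)\in T&f'_e,\ \bar f'_e&f_e,\ \tau_\gamma\\
\text{relay }i\in\{1,\dots,r\}&\tau_i&f'_e\text{ for all }e\text{ containing }i\\
\text{relay }\beta\in B&\tau_\beta&\bar f_e\text{ for all }e\text{ containing }\beta\\
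\text{relay }\gamma\in C&\tau_\gamma&\bar f'_e\text{ for all }e\text{ containing }\gamma
\end{array}
\]
After a redistribution of the tokens, a gate is \emph{served} if it holds all its requests, and a relay is \emph{served} if it holds at least one.

\begin{lemma}\label{lem:net}
(i) If $T$ has a perfect matching, then there is a redistribution in which every relay trades its token for one request, some gates including the root trade all their tokens for all their requests, and the other gates do not trade.

(ii) If there is a redistribution in which the root is served and every node that has lost a token is served, then $T$ has a perfect matching.
\end{lemma}
\begin{proof}
For (i), use the root and the gates $g_e,g'_e$ with $e$ in the matching. Each relay takes its request that is indexed by a triple of the matching. The table shows that each token of a trading node is taken exactly once.

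For (ii), suppose that relay $i$ has lost $\tau_i$, as is the case for $i=r$. It then holds $f'_e$ for some $e=(i,\beta,\gamma)$. Hence $g'_e$ is served and holds $f_e$ and $\tau_\gamma$. Hence $g_e$ is served and holds $\tau_\beta$ and $\tau_{i-1}$. Continuing downwards, we obtain one triple for each $i$. These triples are disjoint because every token has only one holder.
\end{proof}

We now implement the network with agents, first when (T1) fails.

\begin{theorem}\label{th:three}
Fix rationals $a<b<c$ with $bc\neq0$ and $|b|\neq|c|$. Testing Pareto optimality is coNP-complete for values in $\{a,b,c\}$, even if each agent owns a bounded number of objects.
\end{theorem}
\begin{proof}
Write $\{b,c\}=\{\lambda,\eta\}$ with $|\lambda|<|\eta|$, and let $|\eta/\lambda|=P/Q$ in lowest terms, so that $P\geq2$. Every object is either \emph{light}, with price $\lambda$, or \emph{heavy}, with price $\eta$. Let $\pi$ denote total price. Tokens are light objects.

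Each relay becomes an agent who owns its token and \emph{wants} its requests. A gate with $d\in\{1,2\}$ tokens becomes two agents, a \emph{giver} and a \emph{taker}, together with $P-d$ light and $Q$ heavy \emph{inner} objects. The giver owns the tokens and the light inner objects. The taker wants the requests and the light inner objects. If $bc>0$, the taker owns the heavy objects and the giver wants them. If $bc<0$, the giver owns them and the taker wants them.

The root has inner objects of both prices. Choose one, $o$, of price $b$. Add an agent $R$ who owns a new object $o'$ of price $b$, and let the agent who wanted $o$ want $o'$ instead. This defines the assignment $p$.

Every agent other than $R$ values the objects that she owns or wants at their prices, and all other objects at $a$. Agent $R$ values all objects at $a$, with these exceptions:
\[
u_R(o')=b,\ u_R(o)=c\quad\text{if }b>0;\qquad\qquad u_R(o)=b\quad\text{if }b<0.
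\]
Call a giver or taker \emph{active} if she ends up with exactly the objects that she wants. She owns or wants $P$ light and $Q$ heavy objects in total. If $x$ of these light objects and $y$ of these heavy objects enter or leave her bundle, its price changes by $\pm(x|\lambda|-y|\eta|)$. As $P$ and $Q$ are coprime,
\begin{equation}\label{eq:rigid}
\text{this change is zero if and only if }(x,y)=(0,0)\text{ or }(x,y)=(P,Q).
\end{equation}

Suppose that $T$ has a perfect matching. Move the tokens as in Lemma~\ref{lem:net}(i), make both agents of each trading gate active, and let $R$ trade $o'$ for $o$. Then $R$ gains and all other utilities are unchanged.

Conversely, let $q$ Pareto dominate $p$. No agent $i\neq R$ values an object above its price, so
\[
\pi(q(i))\geq u_i(q(i))\geq u_i(p(i))=\pi(p(i)).
\]
We also have $\pi(q(R))\geq b=\pi(p(R))$, with equality only if $|q(R)|=1$. Indeed, if $b>0$, then $q(R)$ is nonempty and all prices are at least $b$. If $b<0$, then any two or more objects are worth at most $a+b<a$ to $R$, so $|q(R)|\leq1$, and again all prices are at least $b$.

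The total price of all objects is fixed, so all these inequalities are equalities. Thus each $i\neq R$ holds only objects that she owns or wants, and her utility is unchanged. The agent who gains is therefore $R$, and $q(R)=\{o\}$. By~\eqref{eq:rigid}, every giver and taker is either active or keeps her bundle.

One agent of the root has lost $o$, and the other must have received $o'$. Both are therefore active, and the root is served. If another gate loses a token, then its giver is active. Its heavy objects can only be held by its two agents, so its taker is active too, and the gate is served. A relay that loses its token must receive a request, since its utility is unchanged. Lemma~\ref{lem:net}(ii) now gives a perfect matching.
\end{proof}

Next we consider the failure of (T2). Each agent now has only two values, and the objects that nobody values highly act as money.

\begin{theorem}\label{th:two}
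Fix two pairs of rational values whose ratios are close. Testing Pareto optimality is coNP-complete when each agent uses one of the two pairs, even if each agent owns a bounded number of objects.
\end{theorem}
\begin{proof}
The ratio of a pair $l<h$ exceeds $1$ if $l>0$, and is less than $1$ if $l<0$. Close ratios lie on the same side of $1$, so the lower values of the two pairs have the same sign $\sigma\in\{1,-1\}$. After rescaling, the pairs are $\{\sigma,h_1\}$ and $\{\sigma,h_2\}$, where
\[
\sigma\leq z<h_1<h_2<z+1
\]
for an integer $z$. At most one of $h_1,h_2$ is a half-integer. Choose $h\in\{h_1,h_2\}$ whose denominator $Q$, in lowest terms, is at least $3$.

Let $d\geq2$ be the least positive integer such that $[h_1d,h_2d]$ contains an integer $\kappa$. By minimality,
\begin{equation}\label{eq:gap}
\lfloor h_2j\rfloor<h_1j\leq hj\leq h_2j<\lceil h_1j\rceil=\lfloor h_2j\rfloor+1\qquad(0<j<d).
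\end{equation}
Put $\mu=\lfloor h_2(d-1)\rfloor$. Adding $z<h_1<h_2<z+1$ to~\eqref{eq:gap} for $j=d-1$ gives $\mu+z<h_1d<h_2d<\mu+z+2$. Hence
\begin{equation}\label{eq:kappa}
\lceil h_1d\rceil=\lfloor h_2d\rfloor=\kappa=\mu+z+1.
\end{equation}

\emph{Construction.} The objects are \emph{chips}, which include the tokens, and \emph{coins}. Each agent $i$ \emph{likes} the chips that she owns or wants. She values these at her high value $H_i\in\{h_1,h_2\}$, and all other objects at $\sigma$. Each agent owns $\max(|\kappa|,|h|Q)$ coins.

A relay becomes an agent with high value $h$ who owns its token and wants its requests. A gate becomes a giver and a taker. The giver owns the tokens and some inner chips, and wants nothing. The taker owns no chip, and wants the requests and the inner chips. A gate other than the root has $Q-2\geq1$ inner chips, and both its agents have high value $h$. The root has $d-1$ inner chips. Its giver $G$ has high value $h_1$, and its taker $K$ has high value $h_2$. Let $p$ be this assignment.

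Suppose that $T$ has a perfect matching. Move the tokens as in Lemma~\ref{lem:net}(i), and pass the inner chips of each trading gate to its taker. This taker hands $\sigma hQ$ coins to the giver, or $\sigma\kappa$ coins in the case of the root. (A negative number means a transfer in the other direction.) Then $G$ gains $\kappa-h_1d\geq0$ and $K$ gains $h_2d-\kappa\geq0$. These gains have a positive sum, and all other utilities are unchanged.

\emph{Converse.} Let $q$ Pareto dominate $p$. Let $x_i$ be the change in the number of liked chips held by $i$, and let $w_i\in\mathbb Z$ be the change in her utility from all other objects. Then $H_ix_i+w_i\geq0$. Let $\ell$ be the number of chips held in $q$ by agents who do not like them, so that $\sum_ix_i=-\ell$ and $\sum_iw_i=\sigma\ell$. With $\Delta_i=hx_i+w_i$, we obtain
\begin{equation}\label{eq:balance}
\Delta_K+\Delta_G+(h-\sigma)\ell+\sum_{i\neq K,G}\Delta_i=0.
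\end{equation}
Here $h>\sigma$, and $\Delta_i\geq0$ for $i\neq K,G$. Write $x=x_K$ and $y=-x_G$. Both lie in $\{0,\dots,d\}$, and
\[
\Delta_K\geq hx-\lfloor h_2x\rfloor,\qquad \Delta_G\geq\lceil h_1y\rceil-hy.
\]
We use~\eqref{eq:gap} and~\eqref{eq:kappa} to exclude every possibility except $x=y=d$.
\begin{itemize}
\item Let $x,y<d$. Then $\Delta_K,\Delta_G\geq0$, and one of them is positive unless $x=y=0$. By~\eqref{eq:balance}, $x=y=0$ and all $\Delta_i$ vanish. But then no agent gains.
\item Let $x=d$ and $y<d$. Since $K$ holds all inner chips of the root, $y=d-1$. Then $\Delta_K+\Delta_G\geq h-\kappa+\mu+1=h-z>0$, contrary to~\eqref{eq:balance}.
\item Let $y=d$ and $x=d-1$. Then $\Delta_K+\Delta_G\geq\kappa-\mu-h=z+1-h>0$, contrary to~\eqref{eq:balance}.
\item Let $y=d$ and $x<d-1$. Some inner chip of the root is held by neither $G$ nor $K$, so $\ell\geq1$. Moreover $\Delta_K\geq0$ and $\Delta_G\geq\kappa-hd>\kappa-(\mu+1)-h=z-h\geq\sigma-h$. This again contradicts~\eqref{eq:balance}.
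\end{itemize}
Thus $x=y=d$. The root is served, and $\Delta_K+\Delta_G\geq0$ by~\eqref{eq:kappa}. Now~\eqref{eq:balance} gives $\ell=0$ and $\Delta_i=0$ for all $i\neq K,G$. For these agents $hx_i$ is an integer, so $Q$ divides $x_i$.

A relay has $x_i\geq-1$ and hence $x_i\geq0$, so it is served if it loses its token. If a giver other than $G$ loses a token, then she loses all her $Q$ chips. As $\ell=0$, her inner chips go to the taker. The taker then holds a positive multiple of $Q$ liked chips, that is, all of them, and the gate is served. Lemma~\ref{lem:net}(ii) completes the proof.
\end{proof}

\subsection{Testing Pareto optimality: tractable cases}

Throughout this subsection, $\F$ is tame. We consider non-wasteful assignments of an $\F$-instance from which the neutral objects have been removed. Let $\sigma=1$ if all objects are goods, and $\sigma=-1$ otherwise. Goods have \emph{sign} $1$ and chores have sign $-1$.

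Let $a_i=\min_ou_i(o)$. Agent $i$ \emph{accepts} an object $o$ if $u_i(o)>a_i$ and $u_i(o)$ has the sign of $o$. By (T1), all objects that she accepts have the same absolute value for her. We normalize this value to a \emph{rate} $t_i>0$ as follows. Call $i$ \emph{binary} if $\sigma=1$ and $a_i\leq0$.
\begin{itemize}
\item If $i$ is not binary, then $a_i$ has sign $\sigma$. Rescale $u_i$ so that $a_i=\sigma$, and let $t_i$ be the absolute value of her accepted objects. Put $t_i=1$ if she accepts none.
\item Fix an integer $M>1$ exceeding all these rates. If $i$ is binary, put $t_i=M$ and rescale $u_i$ so that her accepted objects are worth $M$.
\end{itemize}

In a non-wasteful assignment, an object that its holder does not accept is called a \emph{coin}. A coin has sign $\sigma$, is worth $\sigma$ to its holder, and is never held by a binary agent. We introduce an auxiliary vertex $0$, the \emph{bank}, which has rate $t_0=1$ and accepts every object of sign $\sigma$. The \emph{site} of a coin is the bank, and the site of any other object is its holder. Let $s_i$ be the number of coins of agent $i$. For $v\in N\cup\{0\}$, let $\nu_v$ be the number of goods minus the number of chores with site $v$. Then
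\begin{equation}\label{eq:util}
u_i(p(i))=t_i\nu_i+\sigma s_i\quad(i\in N),\qquad\qquad\nu_0=\sigma\sum_{i\in N}s_i.
\end{equation}

We define a directed graph $D(p)$ on $N\cup\{0\}$. For each object with site $v$ and each vertex $v'\neq v$ that accepts it, there is an arc $(v,v')$ if the object is a good, and an arc $(v',v)$ if it is a chore. In both cases, moving the object to $v'$ lowers $\nu$ by one at the tail of the arc and raises it by one at the head.

The \emph{payer} of a path from $i$ to $j$ is $j$ if $\sigma=1$, and $i$ if $\sigma=-1$. A simple path from $i$ to $j$ is \emph{profitable} if $t_i<t_j$ and its payer either is the bank or holds at least $t_i$ coins.

\begin{lemma}\label{lem:sep}
If $D(p)$ has a path from $i$ to $j$ and $t_i<t_j$, then $\lceil t_i\rceil\leq t_j$.
\end{lemma}
\begin{proof}
Otherwise $t_i$ and $t_j$ are close. They are then not integers, so $i$ and $j$ are non-binary agents who accept some objects. If a non-binary agent $k$ accepts a good, then $\sigma t_k$ is a ratio. If she accepts a chore, then $t_k$ is a ratio and lies in $(0,1)$. By (T2), one end $i'$ of the path must therefore accept only chores, and the other end $j'$ only goods. In particular, $\sigma=-1$.

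Both ends of an arc accept the object that defines it. Hence some vertex $k$ on the path accepts both a good and a chore, and $k$ is not the bank. The ratios $t_k$ and $t_{i'}$ lie in $(0,1)$, so they are equal. But then $-t_k$ and $-t_{j'}$ are close ratios, contrary to (T2).
\end{proof}

\begin{theorem}\label{th:char}
For tame $\F$, a non-wasteful assignment $p$ is Pareto optimal if and only if $D(p)$ has no profitable path.
\end{theorem}
\begin{proof}
Take a profitable path from $i$ to $j$, and let $\kappa=\lceil t_i\rceil$. Then $t_i\leq\kappa\leq t_j$ by Lemma~\ref{lem:sep}, and $\kappa=1$ if $i$ or $j$ is the bank. Move the objects that define the arcs of the path, which are distinct because the path is simple. This lowers $\nu_i$ by one, raises $\nu_j$ by one, and changes no other $\nu_v$.

Next, raise $\sigma s_i$ by $\kappa$ unless $i=0$, and lower $\sigma s_j$ by $\kappa$ unless $j=0$. Only the payer's count can decrease, and it stays non-negative. The second identity in~\eqref{eq:util} still holds. We can therefore hand out the objects now at the bank, giving $s_k$ of them to each agent $k$. None goes to a binary agent, because if $\sigma=1$ then only $s_i$ can grow, and $t_i<M$. So each of these objects is worth at least $\sigma$ to its recipient, and the new assignment is non-wasteful.

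The ends $i$ and $j$, if they are agents, gain at least $\kappa-t_i$ and $t_j-\kappa$, and no other agent loses. These two numbers are non-negative and have a positive sum. If an end is the bank, its number is zero. Hence we have a Pareto improvement.

Conversely, suppose that no path is profitable and that a non-wasteful assignment $q$ Pareto dominates $p$. Let $x_v$ be the change in $\nu_v$. Let $w_i$ be the change in $\sigma s_i$ for $i\in N$, and put $w_0=-x_0$. By~\eqref{eq:util}, $\sum_vw_v=0$ and $t_vx_v+w_v\geq0$ for all $v$, with at least one strict inequality.

Each object that changes its site gives an arc of $D(p)$. In the resulting multigraph, the indegree of $v$ minus its outdegree is $x_v$. Decompose it into cycles and simple paths so that $-x_i$ paths start at each $i$ with $x_i<0$, and $x_j$ paths end at each $j$ with $x_j>0$. For $x_j>0$, let $\Theta_j$ be the sum of the rates of the starting vertices of the paths that end at $j$. Put
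\[
E_v=\begin{cases}\Theta_v+w_v&\text{if }x_v>0,\\ t_vx_v+w_v&\text{otherwise.}\end{cases}
\]
A path starting at $i$ contributes $t_i$ at its end and $-t_i$ at its start. Therefore $\sum_vE_v=\sum_vw_v=0$.

We claim that each $v$ satisfies $E_v\geq t_vx_v+w_v$ or $E_v>0$. The first inequality holds unless some path of the decomposition leads from a vertex $i$ to $v$ with $t_i<t_v$. Such a path is not profitable, so its payer is an agent with fewer than $t_i$ coins in $p$. This is impossible if $\sigma=-1$, since then $s_i\geq w_i\geq-t_ix_i\geq t_i$. If $\sigma=1$, then $\Theta_v\geq t_i>s_v\geq-w_v$, so $E_v>0$. The claim follows.

Hence all $E_v$ are non-negative, and $E_v>0$ for an agent who gains. This contradicts $\sum_vE_v=0$.
\end{proof}

\begin{example}
Consider $p=(o_1o_2o_3\,|\,\emptyset)$ with the following values.
\[
\begin{array}{c|rrr}&o_1&o_2&o_3\\\hline 1&-5&1&-1\\2&-1&1&-5\end{array}
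\]
Here $\sigma=-1$, both agents have rate $1/5$, and $o_1$ is a coin. The good $o_2$ gives the arc $(1,2)$, and the chore $o_1$ gives the arc $(2,0)$. These arcs form a profitable path, which leads to the Pareto improvement $(o_3\,|\,o_1o_2)$.
\end{example}

\begin{theorem}\label{th:alg}
For tame $\F$, one can test Pareto optimality, and compute an individually rational and Pareto optimal assignment, in polynomial time.
\end{theorem}
\begin{proof}
Wastefulness is easy to detect and repair, and a profitable path can be found by graph search. It remains to bound the number of successive improvements along profitable paths.

The rates do not depend on the assignment. Let $\phi_v$ be the rank of $t_v$ among the distinct rates, in increasing order, and put $\Phi=\sum_v\phi_v\nu_v$. Then $|\Phi|\leq(n+1)m$. Moving objects along a profitable path raises $\Phi$ by at least one. When the objects at the bank are handed out, an object changes its site only if its recipient $k$ accepts it. In that case it is a good and $t_k>t_0$, or it is a chore and $t_k<t_0$, so $\Phi$ rises further. Hence there are at most $2(n+1)m$ improvements.
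\end{proof}

The algorithm uses only the values that occur in the instance, so one algorithm serves all tame families. Theorems~\ref{th:three}, \ref{th:two} and~\ref{th:alg} together give our main result.

\begin{theorem}\label{th:main}
Let $\F$ be any family of sets of rational numbers. If $\F$ is tame, then testing Pareto optimality on $\F$-instances takes polynomial time, as does computing an individually rational and Pareto optimal assignment. Otherwise the first problem is coNP-complete and the second is NP-hard, even with a fixed finite set of values and a bounded number of objects per agent.
\end{theorem}

Table~\ref{tab} lists some special cases. For its second row, note that (T1) for a single set $S$ says that $S\setminus\{\min S\}\subseteq\{-b,0,b\}$ for some $b$. Then (T2) holds automatically, since the only possible non-integer ratios are $\pm b/\min S$.

\begin{table}[ht]
\centering\small
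\begin{tabular}{ll}
\toprule
Values of the agents&Polynomial if (otherwise coNP-complete)\\\midrule
one common non-negative set $S$&$|S|\leq2$\\
one common finite set $S$, any signs&$S\setminus\{\min S\}\subseteq\{-b,0,b\}$ for some $b$\\
$\{1,\rho\}$ with $\rho\in\mathcal R\subset(1,\infty)$&no two elements of $\mathcal R$ are close\\
$\{-1,0,\rho\}$ with $\rho\in\mathcal R\subset(0,\infty)$&no two elements of $\mathcal R$ are close\\
$\{-\rho,-1\}$ with $\rho\in\mathcal R\subset(1,\infty)$&$|\mathcal R|\leq1$\\\bottomrule
\end{tabular}
\caption{Complexity of testing Pareto optimality. All values are rational.}\label{tab}
\end{table}

\subsection{Conservative Pareto optimality}\label{sec:cons}

Following~\cite{Aziz}, call $p$ \emph{conservatively Pareto optimal} if no assignment with the same bundle sizes Pareto dominates it. For this notion, only the number of values matters.

\begin{corollary}
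Testing conservative Pareto optimality on $\F$-instances takes polynomial time if every member of $\F$ has at most two elements, and is coNP-complete otherwise.
\end{corollary}
\begin{proof}
The property is invariant under increasing affine changes of each agent's values. In the first case, map these values into $\{m+1,m+2\}$. An agent who ends up with fewer objects then loses, so every Pareto improvement preserves bundle sizes, and Theorem~\ref{th:alg} applies.

In the second case, we may shift three values to $0<b<c$. Take an instance from Theorem~\ref{th:three} for these values, with $m$ objects. Fill every bundle up to size $m$ with new objects that everybody values at zero. Any reallocation of the original objects extends to one that preserves bundle sizes. So the new assignment is conservatively Pareto optimal exactly when the original one is Pareto optimal.
\end{proof}

\section{Small bundles}\label{sec:small}

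We now fix a finite set $S^+$ of positive rationals, with minimum $b$ and maximum $c$, and an integer $k\geq1$. All values lie in $\{0\}\cup S^+$, and each agent initially owns at most $k$ objects. Bundles after reallocation are not restricted.

Let $G(p)$ be the directed graph on $O$ with an edge $(o,o')$, for $o\neq o'$, whenever the holder $i$ of $o$ has $u_i(o')\geq u_i(o)$. The edge is \emph{strict} if the inequality is. Trading along a cycle that has a strict edge is a Pareto improvement.

A \emph{swap of size $j$} is a pair $(X,Y)$ of multisets, each consisting of $j$ elements of $S^+$, such that $\sum Y\geq\sum X$. It is \emph{spreading} if $\max Y<\max X$, and \emph{concentrating} if $\min Y<\min X$. Swaps of either kind have size at least two.

\begin{theorem}\label{th:small}
Testing Pareto optimality is coNP-complete if
\begin{itemize}
\item[(a)] $kb\leq(k-1)c$, or
\item[(b)] there are both a spreading swap and a concentrating swap of size at most $k$.
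\end{itemize}
Otherwise it takes polynomial time: $p$ is Pareto optimal if and only if it is non-wasteful and no cycle of $G(p)$ has a strict edge.
\end{theorem}
\begin{proof}
We ignore neutral objects and consider only non-wasteful assignments, so that all objects have positive value for their holders. If (a) fails, then $(j-1)c<jb$ for all $j\leq k$. In a Pareto improvement, every agent must then receive at least as many objects as she gives away, and hence exactly as many. Therefore:
\begin{itemize}
\item[$(*)$] if (a) fails, the values given and received by each trading agent form a swap of size at most $k$.
\end{itemize}

\emph{The tractable case.} Suppose that (a) and (b) fail and that $p$ is dominated. Choose a non-wasteful Pareto improvement $q$ that moves as few objects as possible. If there is no spreading swap of size at most $k$, then by $(*)$ each object that an agent gives away has an edge to an object that she receives. If there is no concentrating swap of size at most $k$, then each object that she receives has an edge from an object that she gives away. In either case, some of these edges form a cycle on the moved objects. If no edge of the cycle were strict, returning its objects to their original owners would change no utility, contrary to the choice of $q$. This proves the characterization, which can be checked by graph search.

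\emph{The hard cases.} Both (a) and (b) imply $b<c$. We choose integers $g\geq2$ and $W\geq1$ and multisets $X,Y,X',Y'$ with $|Y|=g$, $|X'|=W+1$ and $|Y'|=W$.
\begin{itemize}
\item If (a) holds, let $g=\lceil c/b\rceil$ and $W=k-1$. Let $X=\{c\}$, let $Y$ and $X'$ consist of copies of $b$, and let $Y'$ consist of copies of $c$.
\item Otherwise, let $(X,Y)$ be a spreading swap of minimum size $g$. Let $(X',Y'\cup\{y\})$ be a concentrating swap of size $W+1\leq k$, where $y<\min X'$.
\end{itemize}
Given an instance $T$ of \textsc{3-dimensional matching}, we build $W$ disjoint \emph{checkers} and one \emph{chain}. All values not specified below are zero.

Each checker has \emph{links} $\tau_0,\dots,\tau_r$, and $g-1$ objects for each element of $B\cup C$. These latter objects and $\tau_0$ are its \emph{resources}. For each triple $e=(i,\beta,\gamma)$, it has two agents $g_e$ and $g'_e$, called gates. Each gate owns objects that she values according to $X$. One of them, of maximum value, is her \emph{output}, and the others are \emph{leftovers}. There are no leftovers if (a) holds. Each gate requests $g$ objects, which she values according to $Y$:
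\begin{itemize}
\item $g_e$ requests $\tau_{i-1}$ and the objects of $\beta$;
\item $g'_e$ requests the output of $g_e$ and the objects of $\gamma$.
\end{itemize}
For $1\leq i\leq r$, a relay agent owns $\tau_i$ and values it at $b$. She requests the outputs of all $g'_e$ with $e$ containing $i$, and values them at $c$.

The chain consists of agents $A_1,\dots,A_L$, where $L=2r(g-1)W$. Each owns $W+1$ objects, which she values according to $X'$, and requests $W$ objects, which she values according to $Y'$. Agent $A_1$ requests the final links $\tau_r$ of the $W$ checkers, and $A_{j+1}$ requests $W$ of the objects of $A_j$. This leaves $L+W=W(2r(g-1)+1)$ objects of the chain, which we identify with the resources of the checkers. If (a) fails, each $A_j$ also values every leftover at $y$. No agent owns more than $k$ objects.

Suppose that $T$ has a perfect matching. In every checker, let the gates of the matched triples trade their objects for their requests, and let each relay trade her link for the output of her matched triple. Let all agents of the chain trade their objects for their requests. If (a) fails, exactly $2r(g-1)W=L$ leftovers are released, and each $A_j$ takes one. Nobody loses, and the relays gain.

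Conversely, consider a non-wasteful Pareto improvement. An agent can receive only objects that she requests, except that agents of the chain can also receive leftovers. Every agent who gives away an object must receive one of her requests. For an agent of the chain when (a) fails, this follows from $(*)$ and $y<\min X'$. For the others it is immediate.

Order the agents by listing $A_1,\dots,A_L$ first and then each checker by increasing $i$, with the gates $g_e$ before the gates $g'_e$ and these before relay $i$. Every agent except $A_1$ requests only objects owned by earlier agents. Hence the first agent who gives away an object is $A_1$, and she receives the final link of some checker.

A gate who gives away her output must receive all $g$ requests. If (a) holds, this is because $(g-1)b<c$. Otherwise, her trade is a spreading swap by $(*)$, and so has size at least $g$. We can now trace back from the final link as in the proof of Lemma~\ref{lem:net}(ii). For every $i$ we find a triple $(i,\beta,\gamma)$ whose gates hold the objects of $\beta$ and $\gamma$. These triples form a perfect matching.
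\end{proof}

There is no spreading swap when $|S^+|=2$, so in this case only condition (a) matters.

\begin{corollary}
Fix rationals $0<b<c$. For values in $\{0,b,c\}$ and at most $k$ objects per agent, testing Pareto optimality is coNP-complete if $k\geq c/(c-b)$, and takes polynomial time otherwise.
\end{corollary}

After padding with neutral objects, the problem is thus coNP-complete for values in $\{0,1,2\}$ with exactly two objects per agent. It becomes polynomial if either the number of values or the number of objects per agent is lowered.

\begin{example}
Let $k=2$. Condition (a) fails for both $\{0,3,4,5\}$ and $\{0,4,5,7\}$. The first set is hard, because exchanging $\{3,5\}$ for $\{4,4\}$ is a spreading swap and its reverse is concentrating. The second set has no spreading swap of size two, and is tractable.
\end{example}

\section{Conclusions}

We have determined the complexity of testing Pareto optimality, and of individually rational and Pareto optimal reallocation, for every family of rational value sets. Whenever hardness is absent, it suffices to trade along a single path and settle with one payment.

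Our classification by bundle size is less general, as it covers non-negative value sets that contain zero. For the other hard families, our reductions use bundles of bounded size, but we have not determined the least bound for which hardness holds. This remains open, in particular, for general sets of three strictly positive values.

\end{document}
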